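# A dichotomy for graph codes and a proof of Versteegen's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $H$-code is a family of graphs on $[n]$ in which no two members have a copy of $H$ as their symmetric difference. We determine for which graphs $H$ every $H$-code has polynomially small density: they are exactly the even-decomposable graphs.

One direction extends a theorem of Versteegen from linear codes to arbitrary codes. It answers Alon's question on graph codes for almost all graphs with an even number of edges, and its proof reduces the general question to cliques.

The other direction proves Versteegen's conjecture on odd-Ramsey numbers. It follows from a new edge-colouring of $K_n$ with $n^{o(1)}$ colours in which any boundedly many colour classes are arranged along a binary tree. This colouring also proves Yip's conjecture on uniquely coloured edges in cliques. More generally, it identifies all colour patterns that can be avoided with $n^{o(1)}$ colours.

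## 1. Introduction

Identify the graphs on $[n]$ with the vector space $\mathcal G_n=\mathbb F_2^{\binom{[n]}2}$, so that addition is symmetric difference. Fix a graph $H$ with at least one edge. A family $\mathcal C\subseteq\mathcal G_n$ is an *$H$-code* if no sum of two of its members is the edge set of a copy of $H$. Let $d_H(n)$ be the maximum density $|\mathcal C|/|\mathcal G_n|$ of an $H$-code. Let $d_H^{\rm lin}(n)$ be the maximum over $H$-codes that are linear subspaces.

If $e(H)$ is odd, the graphs with an even number of edges form an $H$-code of density $1/2$. Alon [1] asked whether $d_H(n)\to0$ whenever $e(H)$ is even. This question is closely related to the first open case of the density polynomial Hales–Jewett conjecture, discussed by Gowers [12].

Alon also related linear codes to a Ramsey problem. A subgraph of an edge-coloured $K_n$ is *even-chromatic* if every colour appears on an even number of its edges. The *odd-Ramsey number* $r_H(n)$ is the least number of colours in an edge-colouring of $K_n$ with no even-chromatic copy of $H$.

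Following Versteegen [16], call $H$ *even-decomposable* if $V(H)$ has an ordered partition into independent sets $S_1,\dots,S_q$ such that each $S_i$ sends an even number of edges to $S_1\cup\dots\cup S_{i-1}$.

**Conjecture** (Versteegen [16]; see also [13]). *$r_H(n)=n^{\Omega(1)}$ if and only if $H$ is even-decomposable.*

### Previous results

**Arbitrary codes.** Alon [1] determined the order of $d_H(n)$ for stars and matchings. He proved $d_H(n)=O(1/n)$ when $H$ consists of two copies of a graph glued along an independent set. Conlon, Lee and Versteegen [10] extended this bound to positive graphs. Bshouty [4] determined the order for complete bipartite graphs. To our knowledge, Alon's question had not been answered for any other graph.

**Linear codes.** Versteegen [16] proved that $d_H^{\rm lin}(n)=O(1/\log n)$ whenever $e(H)$ is even. For even-decomposable $H$ he proved $d_H^{\rm lin}(n)=n^{-\Omega(1)}$ and $r_H(n)=n^{\Omega(1)}$, which is the "if" direction of his conjecture.

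This prompted the study of how common even-decomposable graphs are. Janzer and Yip [13] showed that all but an $e^{-\Omega(v^2)}$ proportion of the $v$-vertex graphs with an even number of edges are even-decomposable. The related property of even-degeneracy was studied in random graphs by Janzer and Yip [13], by Chao, Dong and Xu [6], and by Chao and Reed [7]. The consequences of this work for codes were confined to linear codes.

**Colourings.** Work on the "only if" direction has concentrated on cliques. The bound $r_H(n)=n^{o(1)}$ was proved for $K_4$ [5], for $K_5$ [3, 11] and for $K_8$ [17]; see [15] for $K_9$ and $K_{12}$. Very recently Zhang [18] proved it for every clique.

### New results

Put $c_k=\prod_{j=1}^k(j^2+1)^{-1}$.

**Theorem 1.** *Let $H$ have $v$ vertices and $k\ge1$ edges.*

*(a) If $H$ is even-decomposable, then for all $n\ge v$,*
$$d_H(n)\le\left(\binom v2\Big/n\right)^{1/2^{v-1}}.$$

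*(b) If $H$ is not even-decomposable, then*
$$r_H(n)\le \exp\!\big(O_k((\log n)^{1-c_k})\big)\quad\text{and}\quad d_H(n)\ge d_H^{\rm lin}(n)\ge\exp\!\big(-O_k((\log n)^{1-c_k})\big).$$

Thus Versteegen's conjecture is true. Moreover, $d_H(n)$ is polynomially small if and only if $d_H^{\rm lin}(n)$ is, and otherwise both are $n^{-o(1)}$.

Every $K_4$-free graph with an even number of edges is even-decomposable [13]. With the counting theorem of Janzer and Yip quoted above, part (a) gives the following.

**Corollary 2.** *We have $d_H(n)=n^{-\Omega_H(1)}$ for all but an $e^{-\Omega(v^2)}$ proportion of the graphs $H$ on $[v]$ with a positive even number of edges. The same holds for every $K_4$-free graph with a positive even number of edges.*

The proof of part (a) also isolates what remains of Alon's question.

**Theorem 3.** *Suppose that $d_{K_t}(n)\to0$ for every $t\ge4$ with $\binom t2$ even. Then $d_H(n)\to0$ for every graph $H$ with a positive even number of edges.*

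Part (b) comes from the following colouring, whose statement does not involve parity. Colour classes are always understood to be nonempty.

**Theorem 4.** *For every $k\ge1$ there is an edge-colouring of $K_n$ with $\exp(O_k((\log n)^{1-c_k}))$ colours that has the following property. For every nonempty collection of at most $k$ colour classes, there is a partition $[n]=X_0\cup X_1$ such that*

- *each of these classes lies entirely inside $X_0$, entirely inside $X_1$, or entirely between $X_0$ and $X_1$; and*
- *at least one of them lies between $X_0$ and $X_1$.*

Section 6 gives further consequences of Theorem 4. All proofs are self-contained, apart from the two results of [13] used in Corollary 2.

## 2. The colouring

We encode each vertex as a word in an error-correcting code. The colour of a pair records a little information about every coordinate, and full information about a few coordinates. We choose these few so that, among any $k$ pairs, one pair has full information about a coordinate in which all $k$ pairs differ. Induction inside that coordinate then handles the other $k-1$ pairs.

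Coordinatewise recursive colourings appear in the work of Conlon, Fox, Lee and Sudakov [8] and Zhang [18]. The use of words with few agreements was suggested by the grid Ramsey construction in [9]. The next lemma, which chooses the coordinates, was inspired by the digraphs of large girth in which every small set is dominated, constructed in [2].

**Lemma 5.** *Let $k,m\ge1$ be integers, let $\ell=m^k$, and let $P=[\ell+1]^k$. One can assign to each $A\subseteq P$ with $|A|\le\ell$ a set $I(A)\subseteq P$ with $|I(A)|\le k^2\ell/m$, in such a way that*
$$I(A_1)\cup\dots\cup I(A_k)\not\subseteq A_1\cup\dots\cup A_k$$
*for all $A_1,\dots,A_k\subseteq P$ of size at most $\ell$.*

*Proof.* For a word $w$ of length $t\le k$ over $[\ell+1]$, let $P_w$ be the set of elements of $P$ that begin with $w$. Since $|P_w|=(\ell+1)^{k-t}$, we can fix a subset $Q_w\subseteq P_w$ of size $m^{k-t}$.

Let $|A|\le\ell$. Call a word $w$ of length $t<k$ *active for $A$* if $t=0$ or $|A\cap Q_w|\ge m^{k-t}/k$. The $\ell+1$ one-letter extensions $w'$ of $w$ have disjoint sets $P_{w'}$, so one of them satisfies $P_{w'}\cap A=\emptyset$. Choose such an extension $w'$ for each active $w$, and let $I(A)$ be the union of the corresponding sets $Q_{w'}$.

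The sets $Q_w$ for words of a given length are disjoint. Hence at most $km^t$ words of length $t$ are active, and each contributes $m^{k-t-1}$ elements to $I(A)$. Summing over $0\le t<k$ gives
$$|I(A)|\le k^2m^{k-1}=k^2\ell/m.$$

Suppose that every $I(A_j)$ is contained in $U=A_1\cup\dots\cup A_k$. We construct words $w_1,\dots,w_k$, with $w_t$ of length $t$, such that
$$Q_{w_t}\subseteq U,\qquad\text{and}\qquad P_{w_t}\cap A_j=\emptyset\ \text{ for at least $t$ indices } j. \tag{1}$$

Let $w_1$ be the extension of the empty word chosen for $A_1$. Now suppose that $w_t$ has been constructed and $t<k$. Since $Q_{w_t}\subseteq U$, some $A_j$ contains at least a $1/k$ fraction of $Q_{w_t}$. Then $w_t$ is active for $A_j$. Also $A_j$ meets $P_{w_t}$, so $j$ is not among the indices counted in (1).

Let $w_{t+1}$ be the extension of $w_t$ chosen for $A_j$. Then $Q_{w_{t+1}}\subseteq I(A_j)\subseteq U$. The set $P_{w_{t+1}}$ is contained in $P_{w_t}$ and also avoids $A_j$. So (1) holds for $t+1$.

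For $t=k$, (1) says that the nonempty set $Q_{w_k}$ is both contained in $U$ and disjoint from $U$. This is a contradiction. ∎

For the induction it is convenient to colour ordered pairs. Let $\chi$ colour the ordered pairs of distinct elements of a set $X$. A colour $\gamma$ *determines* a function $g:X\to\{0,1\}$ if $(g(x),g(y))$ is the same for all pairs $(x,y)$ of colour $\gamma$.

Call $\chi$ *$k$-separating* if the following holds. For any pairs $(x_1,y_1),\dots,(x_k,y_k)$ with $x_j\ne y_j$, repetitions allowed, there is a function $g:X\to\{0,1\}$ such that

1. each colour $\chi(x_j,y_j)$ determines $g$; and
2. $g(x_j)\ne g(y_j)$ for some $j$.

Let $B_k(d)$ be the binary logarithm of the least number of colours in a $k$-separating colouring of a set of size $2^d$. Giving every pair its own colour shows that $B_k(d)\le2d$.

**Proposition 6.** *$B_k(d)=O_k(d^{1-c_k})$.*

*Proof.* We use induction on $k$. For $k=1$, take $X=\{0,1\}^d$ and colour $(x,y)$ by $(i,x_i)$, where $i$ is the first coordinate in which $x$ and $y$ differ. This colour determines $g(z)=z_i$, and $g(x)\ne g(y)$. Thus $B_1(d)\le\log_2(2d)$.

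Let $k\ge2$ and let $d$ be large in terms of $k$. Put
$$m=\lfloor d^{c_k}\rfloor,\qquad \ell=m^k,\qquad b=\lceil d/\ell\rceil,$$
and take $P$ and $I$ from Lemma 5. Since $k^2c_k\le1/2$, we have $\ell\le\sqrt d$ and $|P|\le2^km^{k^2}\le2^k\sqrt d$. In particular $b\ge\sqrt d$, so $|P|\le2^b$ for large $d$.

**The construction.** Regard $P$ as a subset of the field $\mathbb F=\mathbb F_{2^b}$. Since $b\ell\ge d$, we may take $X$ to be a set of $2^d$ polynomials over $\mathbb F$ of degree less than $\ell$. For distinct $x,y\in X$, the set
$$A(x,y)=\{u\in P:x(u)=y(u)\}$$
has fewer than $\ell$ elements.

Let $\chi'$ be a $(k-1)$-separating colouring of $\mathbb F$ with $2^{B_{k-1}(b)}$ colours. Extend it by $\chi'(a,a)=\star$, where $\star$ is a new symbol. Define
$$\chi(x,y)=\Big(\ \big(\chi'(x(u),y(u))\big)_{u\in P}\ ,\ \ \big(x(u),y(u)\big)_{u\in I(A(x,y))}\ \Big).$$
The positions of $\star$ in the first component give $A(x,y)$. So the first component also gives the index set of the second.

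**The colouring is $k$-separating.** Take pairs $(x_j,y_j)$ for $j\in[k]$, and let $A_j=A(x_j,y_j)$. By Lemma 5 there are an index $i$ and a point $u\in I(A_i)$ that lies in none of $A_1,\dots,A_k$. Thus $x_j(u)\ne y_j(u)$ for every $j$.

Apply the property of $\chi'$ to the $k-1$ pairs $(x_j(u),y_j(u))$ with $j\ne i$. We obtain $g':\mathbb F\to\{0,1\}$ that is determined by each of their colours and takes different values on one of these pairs. Put $g(x)=g'(x(u))$. Then condition 2 holds.

To check condition 1, suppose that $\chi(x,y)=\chi(x_j,y_j)$.

- If $j\ne i$, the first component gives $\chi'(x(u),y(u))=\chi'(x_j(u),y_j(u))$. This colour is not $\star$, and it determines $g'$.
- If $j=i$, then $A(x,y)=A_i$. Since $u\in I(A_i)$, the second component gives $(x(u),y(u))=(x_i(u),y_i(u))$.

In both cases $(g(x),g(y))=(g(x_j),g(y_j))$, as required.

**The number of colours.** Counting the two components separately, and using $b\le d$ and $b\ell\le2d$, we get
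$$B_k(d)\le|P|\big(B_{k-1}(b)+1\big)+2b\cdot\frac{k^2\ell}{m}=O_k\!\left(m^{k^2}d^{1-c_{k-1}}+\frac dm\right).$$
Since $c_{k-1}=(k^2+1)c_k$, both terms are $O(d^{1-c_k})$. ∎

*Proof of Theorem 4.* Let $d=\lceil\log_2n\rceil$. Regard $[n]$ as a subset of a set of size $2^d$ with a $k$-separating colouring $\chi$ from Proposition 6. Give the edge $xy$ with $x<y$ the colour $\chi(x,y)$.

Given at most $k$ colour classes, choose one edge from each, and let $g$ be the function supplied for these pairs. Put $X_i=[n]\cap g^{-1}(i)$. Conditions 1 and 2 give the two required properties. ∎

We will use Theorem 4 mostly in the following form. A *tree on $V$* is a rooted tree with leaf set $V$ in which every non-leaf node has exactly two children. A single node counts as a tree on one vertex. The *top* of a pair of leaves is their lowest common ancestor. The *cluster* of a node is the set of leaves at or below it.

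**Lemma 7.** *Colour $K_n$ as in Theorem 4, and let $F$ be a subgraph whose edges use at most $k$ colours. Then there is a tree on $V(F)$ in which any two edges of $F$ of the same colour have the same top.*

*Proof.* Use induction on $|V(F)|$. If $F$ has no edges, any tree works. Otherwise apply Theorem 4 to the colours of $F$, and put $V_i=V(F)\cap X_i$. Some edge of $F$ runs between $V_0$ and $V_1$, so both sets are nonempty.

Take trees for $F[V_0]$ and $F[V_1]$ by induction, and join them at a new root. Each colour of $F$ occurs only in $F[V_0]$, only in $F[V_1]$, or only on edges whose top is the new root. So this tree works. ∎

## 3. Folds and even decompositions

Let $x,y$ be distinct non-adjacent vertices of $H$. The *fold* $H/xy$ is obtained by replacing $x$ and $y$ with one new vertex $w$ whose neighbourhood is $N(x)\mathbin\triangle N(y)$. Write $d_S(z)$ for the number of neighbours of $z$ in $S$. Then
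$$d_S(w)\equiv d_S(x)+d_S(y)\pmod2\qquad\text{for all }S\subseteq V(H)\setminus\{x,y\}. \tag{2}$$
In particular, folding preserves the parity of the number of edges.

The next lemma connects the two halves of Theorem 1. It resembles a characterisation of dual-critical graphs, where the parities are odd [14].

**Lemma 8.** *The following are equivalent for a graph $H$ with at least one vertex.*

1. *$H$ is even-decomposable.*
2. *There is a tree on $V(H)$ in which every cluster spans an even number of edges.*
3. *$H$ can be reduced to a single vertex by a sequence of folds.*

*Proof.* **1 ⇒ 2.** Let $S_1,\dots,S_q$ be an even decomposition with nonempty blocks, and take any tree on each block. For $i=2,\dots,q$, join the tree already built on $S_1\cup\dots\cup S_{i-1}$ to the tree on $S_i$ at a new root. Every cluster is a subset of a block or a union $S_1\cup\dots\cup S_i$. So every cluster spans an even number of edges.

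**2 ⇒ 3.** If $H$ has at least two vertices, the tree has two sibling leaves $x,y$. They form a cluster, so they are non-adjacent. Delete these leaves and label their parent $w$. By (2), every cluster of the new tree spans an even number of edges of $H/xy$. Now use induction.

**3 ⇒ 1.** A single vertex is even-decomposable. So it suffices to show that if $H/xy$ is even-decomposable, then so is $H$.

Take an even decomposition of $H/xy$. Call a vertex *even* or *odd* according to the parity of its number of neighbours in earlier blocks. Each block contains an even number of odd vertices. Blocks are independent, so subdividing a block does not change these parities. We may therefore assume that each block is a single even vertex or a pair of odd vertices.

Let $S$ be the block containing the new vertex $w$, and let $T$ be the union of the earlier blocks. Replace $S$ by $S'=(S\setminus\{w\})\cup\{x,y\}$. By (2), every block now sends an even number of edges of $H$ to the earlier blocks. All blocks other than $S'$ are independent. If $S'$ is independent too, we are done.

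Otherwise $S=\{w,z\}$, and $z$ is adjacent in $H$ to $x$ or $y$. Since $z$ is not adjacent to $w$, it is adjacent to both. The numbers $d_T(z)$ and $d_T(w)$ are odd. By (2) we may assume that $d_T(x)$ is even and $d_T(y)$ is odd.

Replace $S'$ by the three blocks $\{x\},\{z\},\{y\}$, in this order. They send $d_T(x)$, $d_T(z)+1$ and $d_T(y)+1$ edges to earlier blocks, respectively. All three numbers are even, so we have an even decomposition of $H$. ∎

## 4. Proof of Theorem 1(b)

Colour $K_n$ as in Theorem 4 with $k=e(H)$. Suppose that $F$ is an even-chromatic copy of $H$, and take the tree given by Lemma 7.

An edge lies inside the cluster of a node exactly when its top is at or below that node. Hence the edges of $F$ inside any cluster form a union of colour classes of $F$, and their number is even. By Lemma 8, $H$ is even-decomposable, a contradiction. This proves the bound on $r_H(n)$.

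The bound on codes follows from an observation of Alon [1], which we include for completeness:
$$d_H^{\rm lin}(n)\ge\tfrac12\,r_H(n)^{1-k}. \tag{3}$$

Take a colouring $\chi$ with $r=r_H(n)$ colours and no even-chromatic copy of $H$. Choose $s$ with $r^{k-1}<2^s\le2r^{k-1}$. Choose $z_1,\dots,z_r\in\mathbb F_2^s$ in turn so that no $z_i$ is a sum of at most $k-1$ earlier vectors, including the empty sum. Each step excludes at most $r^{k-1}$ vectors, so this is possible. Then no nonempty set of at most $k$ of the $z_i$ sums to zero.

Consider the linear map $G\mapsto\sum_{e\in G}z_{\chi(e)}$ on $\mathcal G_n$. In any copy of $H$, between $1$ and $k$ colours appear an odd number of times. So the map is nonzero on every copy of $H$. Its kernel is therefore a linear $H$-code of density at least $2^{-s}$, which proves (3). ∎

## 5. Arbitrary codes

For distinct $a,b\in[n]$, let $[ab]\in\mathcal G_n$ be the graph with the single edge $ab$, and put $[aa]=0$. For a graph $F$ and any map $\varphi:V(F)\to[n]$, put
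$$\varphi(F)=\sum_{xy\in E(F)}[\varphi(x)\varphi(y)].$$

Fix a family $\mathcal C\subseteq\mathcal G_n$ with indicator function $f$. Define
$$\tau(F)=\mathbb E_{G,\varphi}\ f(G)\,f(G+\varphi(F)),$$
where $G\in\mathcal G_n$ and $\varphi:V(F)\to[n]$ are uniform and independent. Then $\tau(K_1)$ is the density of $\mathcal C$.

If $\mathcal C$ is an $H$-code and $H$ has $v$ vertices, only non-injective maps contribute to $\tau(H)$. Hence
$$\tau(H)\le\binom v2\Big/n. \tag{4}$$

The following inequality requires no symmetry between the two vertices being folded.

**Lemma 9.** *For every family $\mathcal C$ and all distinct non-adjacent vertices $x,y$ of a graph $F$,*
$$\tau(F)\ge\tau(F/xy)^2.$$

*Proof.* Let $\psi:V(F)\setminus\{x,y\}\to[n]$ be a uniformly random map. For $a\in[n]$ put
$$L_a=\sum_{z\in N(x)}[a\,\psi(z)],\qquad R_a=\psi(F-x-y)+\sum_{z\in N(y)}[a\,\psi(z)].$$
Since $x$ and $y$ are non-adjacent, extending $\psi$ by $x\mapsto a$ and $y\mapsto b$ sends $F$ to $L_a+R_b$. Extending $\psi$ by $w\mapsto a$ sends $F/xy$ to $L_a+R_a$, because the contributions of common neighbours cancel.

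For fixed $\psi$ and $a$, the substitution $G\mapsto G+L_a$ preserves the uniform distribution on $\mathcal G_n$. Therefore
$$\tau(F)=\mathbb E_{G,\psi}\Big[\mathbb E_af(G+L_a)\cdot\mathbb E_bf(G+R_b)\Big],$$
and
$$\tau(F/xy)=\mathbb E_{G,\psi}\,\rho,\qquad\text{where}\quad\rho=\mathbb E_a\big[f(G+L_a)f(G+R_a)\big].$$

Since $0\le f\le1$, both $\mathbb E_af(G+L_a)$ and $\mathbb E_bf(G+R_b)$ are at least $\rho$. Thus $\tau(F)\ge\mathbb E\rho^2\ge(\mathbb E\rho)^2$. ∎

*Proof of Theorem 1(a).* Let $\mathcal C$ be an $H$-code of density $\delta$. By Lemma 8, a sequence of $v-1$ folds reduces $H$ to $K_1$. By Lemma 9 and (4),
$$\delta^{2^{v-1}}\le\tau(H)\le\binom v2\Big/n.\qquad∎$$

Together with (3), this also recovers the known direction of Versteegen's conjecture.

*Proof of Theorem 3.* Let $H$ have $v$ vertices and a positive even number of edges. Fold non-adjacent pairs for as long as possible. The result is a clique $K_t$ with $\binom t2$ even. If $t=1$, then Lemma 8 and Theorem 1(a) apply. So assume that $t\ge4$.

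Suppose that, for some fixed $\delta>0$, there are $H$-codes $\mathcal C\subseteq\mathcal G_n$ of density at least $\delta$ for arbitrarily large $n$. Fix $n_0\ge t$ with $d_{K_t}(n_0)<\delta/2$.

Independently choose a uniform graph $G\in\mathcal G_n$ and a uniform injection $\iota:[n_0]\to[n]$. The family
$$\mathcal C'=\{F\in\mathcal G_{n_0}:G+\iota(F)\in\mathcal C\}$$
has expected density at least $\delta$. So with probability at least $\delta/2$ its density is at least $\delta/2$. In that case it contains two graphs whose sum is a copy of $K_t$.

Now independently choose a uniform $F\in\mathcal G_{n_0}$ and a uniform injection $\varphi_0:V(K_t)\to[n_0]$. Both $F$ and $F+\varphi_0(K_t)$ lie in $\mathcal C'$ with probability at least
$$\eta=\frac\delta2\cdot2^{-\binom{n_0}2}n_0^{-t}.$$

The graph $G+\iota(F)$ is uniform in $\mathcal G_n$ and independent of the uniform injection $\iota\circ\varphi_0$. For large $n$, at least half of all maps $V(K_t)\to[n]$ are injective. Hence $\tau(K_t)\ge\eta/2$.

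Lemma 9 now gives $\tau(H)\ge(\eta/2)^{2^{v-t}}$. This positive bound does not depend on $n$, so it contradicts (4) for large $n$. ∎

## 6. Which colour patterns can be avoided?

A *pattern* is a graph $F$ together with a partition of its edges into classes. An edge-colouring of $K_n$ *contains* the pattern if there is a copy of $F$ in which every class is monochromatic. Different classes may receive the same colour.

Call a pattern *hierarchical* if there is a tree on $V(F)$ in which edges of the same class have the same top.

**Theorem 10.** *Let $F$ be a pattern with $p\ge2$ vertices and at most $k$ classes, and let $n\ge p$.*

*(a) If $F$ is not hierarchical, the colouring of Theorem 4 does not contain it.*

*(b) If $F$ is hierarchical and an $r$-colouring of $K_n$ does not contain it, then $(r+1)^{2^{p-1}}\ge n/\binom p2$.*

*Thus a fixed pattern can be avoided with $n^{o(1)}$ colours if and only if it is not hierarchical.*

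*Proof.* Part (a) is immediate from Lemma 7.

For (b), extend the colouring $\chi$ by giving all pairs $(a,a)$ one new colour, and put $R=r+1$. Let $T$ be a tree with $p$ leaves. Call a map from its leaves to $[n]$ *good* if pairs with the same top receive the same colour. Let $\sigma(T)$ be the proportion of maps that are good. We claim that
$$\sigma(T)\ge R^{-(2^{p-1}-p)}.$$

This is trivial for $p=1$. For $p\ge2$, take sibling leaves $x,y$. Obtain $T'$ by deleting them, so that their parent $w$ becomes a leaf. For a map $\psi$ on the other $p-2$ leaves, let $Z_\psi$ be the set of $a\in[n]$ for which the extension $w\mapsto a$ is good for $T'$.

Partition $Z_\psi$ into at most $R^{p-2}$ parts according to the vector $(\chi(a,\psi(z)))_z$. If $a$ and $b$ lie in the same part, then the extension $x\mapsto a$, $y\mapsto b$ is good for $T$, because no other pair has the same top as $xy$. Two applications of Cauchy–Schwarz give
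$$\sigma(T)\ge R^{-(p-2)}\,\mathbb E_\psi\big(|Z_\psi|/n\big)^2\ge R^{-(p-2)}\sigma(T')^2.$$
The claim follows by induction.

Now let $T$ witness that $F$ is hierarchical. If the colouring does not contain $F$, then no good map is injective. So $\sigma(T)\le\binom p2/n$, which proves (b). ∎

We record two consequences of the colouring. The first was conjectured by Yip [17], who proved it for $p=4,5$. The second answers a question of Conlon, Fox, Lee and Sudakov [9] on a chromatic version of the Erdős–Gyárfás problem. Each implies their theorem [8] that $n^{o(1)}$ colours suffice to give every $K_p$ at least $p-1$ colours.

**Corollary 11.** *For every fixed $p\ge2$, there is an edge-colouring of $K_n$ with $n^{o(1)}$ colours such that:*

1. *every clique with between $2$ and $p$ vertices has a colour that appears on exactly one of its edges;*
2. *for every $j\le p-1$, the union of any $j$ colour classes has chromatic number at most $j+1$.*

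*Proof.* Use Theorem 4 with $k=\binom p2$.

For statement 1, apply Lemma 7 to the clique and take two sibling leaves. No other edge has the same top as the edge joining them. So no other edge of the clique has its colour.

For statement 2, use induction on $j$. The case $j=0$ is trivial. For $j\ge1$, take the partition $X_0\cup X_1$ from Theorem 4. Let $j_i$ be the number of the given classes that lie inside $X_i$, so that $j_0+j_1\le j-1$. By induction, the part of the union inside $X_i$ has a proper vertex-colouring with $j_i+1$ colours. Using disjoint palettes on $X_0$ and $X_1$ gives a proper colouring of the whole union with at most $j+1$ colours. ∎

## 7. What remains open

Alon's question remains open for graphs that have an even number of edges and are not even-decomposable. By Theorem 3, a positive answer for cliques would settle all of them. By Theorem 1(b), the decay in these cases cannot be polynomial.

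We have not optimised the exponents. For cliques, Zhang's bound [18] on $r_H(n)$ is quantitatively stronger than ours. For positive graphs, the bound of [10] is stronger than Theorem 1(a). It would be interesting to know whether the exponent $2^{1-v}$ in Theorem 1(a) can be replaced by $v^{-O(1)}$. We do not address the remaining $\log\log n$ factor in the estimate of Chao and Reed [7].
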